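\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{INote}[lemma]{Important Note}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\mcA}{\mathcal A}
\newcommand{\tT}{\mathcal T}
\newcommand{\tTz}{\mathcal T_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Submatrix rank over metatangible pairs]
{Submatrix rank over metatangible pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

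\begin{abstract}
In linear algebra over a semiring pair $(\mcA,\mcA_0)$, dependence of vectors
and singularity of matrices are expressed by membership in $\mcA_0$. Akian,
Gaubert, and Rowen proved that over a uniquely negated metatangible pair, the
submatrix rank of a matrix exceeds neither its row rank nor its column rank.

We give a short, self-contained proof of this theorem in its full generality.
One row is cut into as few vectors as possible, each having a tangible sum of
entries, and the resulting determinants are paired off. No structure theory of
metatangible pairs and no estimates of permanents are needed.

As an application, we show that an arbitrary metatangible pair satisfies the
rank inequality if and only if it is N-transitive.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The triples of \cite{Row1} and the pairs of \cite{JMR} provide a common
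language for fields, tropical semirings, and hyperfields; see \cite{Row2} for a
survey. Their linear algebra was developed by Akian, Gaubert, and Rowen
\cite{AGR}, who compare the row rank, the column rank, and the submatrix rank
of a matrix. These ranks can differ. The principal general result of
\cite{AGR}, in \S7.2.2 there, is that over a uniquely negated metatangible pair
the submatrix rank is at most each of the other two. This inequality is called
Condition~A1, and the result is Theorem~\ref{thmA} below.

For the symmetrized max-plus semiring, Condition~A1 comes from the Cramer rule
of Plus \cite{Pl}, whose elimination argument was extended in
\cite[Theorem~6.4]{AGG1} and \cite[Theorem~4.18]{AGG2}. The supertropical case
is in \cite{IR}. Rowen \cite{Row1} treated tangible matrices over cancellative
metatangible triples, the null elements being those of the form $b(-)b$.
Related comparisons of ranks over tracts are made in \cite{BSZ}.

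The only proof known to us that covers all of Theorem~\ref{thmA} is that of
\cite[\S7.2.2]{AGR}. It uses the uniform presentation of elements and a
classification of null sums to reduce to ``satisfactory'' matrices. Pairs of
the second kind ($1+1\notin\mcA_0$) are then handled by a classical
determinant, and pairs of the first kind by the $\mcA_0$-characteristic and a
double induction on permanents. There is a shorter induction in
\cite[\S7.4.2]{AGR}, but it has two further hypotheses. One, an elimination
property, is verified by a case analysis based on the structure theory. The
other, that the pair be ``multiply balanced,'' can fail under the hypotheses of
Theorem~\ref{thmA}; cf.~Example~\ref{ex}.

We keep the opening of that induction, which shows that the cofactors of a row
balance each other, and finish it differently. We write the row as a shortest
sum of vectors whose entries have tangible sum. Minimality forces any two of
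the corresponding determinants to have null sum. If their number is even we are
done, and if it is odd, the identity \eqref{ident} takes care of the term left
over. These two observations replace the uniform presentation, the
classification of null sums, the satisfactory matrices, and the lemmas on
permanents, and they apply to both kinds of pairs at once.

\subsubsection*{The shape of the paper}
In \S\ref{pairs} we recall pairs and prove the one lemma needed for
Theorem~\ref{thmA}. Matrices and ranks are reviewed in \S\ref{tools}, where the
theorems are stated. Theorem~\ref{thmA} is proved in \S\ref{proofA}. The last
section is a supplement: we deduce Theorem~\ref{thmB}, which determines all the
metatangible pairs satisfying Condition~A1.

\section{Pairs}\label{pairs}

The terminology is that of \cite{AGR}, under the standing assumptions made
there for linear algebra.

\begin{definition}\label{pairdef}
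A \textbf{pair} $(\mcA,\mcA_0)$ consists of a commutative semiring $\mcA$ and
an ideal $\mcA_0$ of \textbf{null} elements, together with a multiplicative
submonoid $\tT\subseteq\mcA\setminus\mcA_0$ of \textbf{tangible} elements. We
require that every element of $\mcA$ be a finite (possibly empty) sum of
tangible elements, and that
\begin{equation}\label{cancel}
 ab\in\mcA_0\ \Longrightarrow\ b\in\mcA_0,\qquad a\in\tT,\ b\in\mcA.
\end{equation}
We put $\tTz=\tT\cup\{0\}$.
\end{definition}

\begin{INote}
No generality is lost by asking for a semiring. In \cite{AGR}, $\mcA$ is at
first only a bimodule additively spanned by the commutative monoid~$\tT$. As in
\cite[\S2.1]{AGR}, for $b=\sum a_i$ and $b'=\sum a'_j$ with $a_i,a_j'\in\tT$,
put
\[
 bb'=\sum_{i,j}a_ia'_j=\sum_i a_ib'=\sum_j a'_jb.
\]
The last two expressions show that this is independent of both presentations.
It makes $\mcA$ a commutative semiring and $\mcA_0$ an ideal, and it is the
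given product if $\mcA$ was already a semiring. Dependence of vectors and
determinants of tangible matrices involve only addition and the action
of~$\tT$, and so are unchanged. Thus both situations allowed in
\cite[\S6.1]{AGR} are covered, including the nondistributive one.
Condition~\eqref{cancel} is \cite[Assumption~3.3(ii)]{AGR}; part~(iii) of that
assumption will not be needed.
\end{INote}

\subsection{Metatangible pairs}

We call $a'\in\tT$ a \textbf{quasi-negative} of $a\in\tT$ if $a+a'$ is null. We
assume throughout that $1$ has a quasi-negative, and fix one, denoted~$\eps$.
Then $b+\eps b=(1+\eps)b$ is null for every $b\in\mcA$.

\begin{definition}
The pair $(\mcA,\mcA_0)$
\begin{enumerate}
 \item satisfies \textbf{Property~N} if $a+a'=a+\eps a$ whenever $a'$ is a
 quasi-negative of $a\in\tT$;
 \item is \textbf{metatangible} if it satisfies Property~N, and the sum of two
 tangible elements is always tangible or null;
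 \item is \textbf{uniquely negated} if $\eps^2=1$, and each $a\in\tT$ has
 $\eps a$ as its only quasi-negative;
 \item is \textbf{N-transitive} if, for $a_i\in\tT$, the sum $a_1+a_4$ is null
 whenever $a_1+a_2$, $a_2+a_3$, and $a_3+a_4$ are null.
\end{enumerate}
\end{definition}

In case (iii), Property~N is automatic, and the negation map of \cite{AGR} is
$(-)b=\eps b$. A uniquely negated metatangible pair satisfies
\begin{equation}\label{meta}
 a+a'\in\tT\quad\text{or}\quad a'=\eps a,\qquad\text{for all } a,a'\in\tT.
\end{equation}

\subsection{The tangible part of an element}

The next lemma says that an element which is not null has a well-defined
tangible part. Assertion (i) is also in \cite[\S3.3]{AGR}.

\begin{lemma}\label{part}
Let $(\mcA,\mcA_0)$ be uniquely negated and metatangible, and let $b\in\mcA$.
\begin{enumerate}
 \item $b\in t+\mcA_0$ for some $t\in\tTz$.
 \item If this holds for two different elements $t,t'\in\tTz$, then $b$ is null.
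\end{enumerate}
\end{lemma}

\begin{proof}
(i) A sum of two elements of $\tTz$ is tangible or null. Hence $\tTz+\mcA_0$ is
closed under addition. It contains $\tTz$, so it is all of $\mcA$.

(ii) The element $t+\eps t'$ is tangible. This is clear if $t$ or $t'$ is $0$,
and otherwise follows from \eqref{meta}. Writing $b=t+z=t'+z'$ with $z,z'$
null, we have
\begin{equation}\label{ident}
 (t+\eps t')\,b=t(t'+z')+\eps t'(t+z)=(1+\eps)tt'+tz'+\eps t'z\in\mcA_0 .
\end{equation}
Now apply \eqref{cancel}.
\end{proof}

\section{Matrices and rank (with statements of Theorems A and B)}\label{tools}

\subsection{Singularity}

For an $n\times n$ matrix $A=(a_{i,j})$ over $\mcA$, let $|A|_+$ and $|A|_-$ be
the sums of the products $a_{1,\pi(1)}\cdots a_{n,\pi(n)}$ over the even and
the odd permutations $\pi$, respectively.

\begin{definition}\label{sing}
The \textbf{determinant} of $A$ is $|A|=|A|_++\eps|A|_-$. The matrix $A$ is
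\textbf{singular} if both $|A|_++\eps|A|_-$ and $|A|_-+\eps|A|_+$ are null.
\end{definition}

This is singularity for the balance relation $\nabla_\dag$ of \cite{AGR}, which
is $\nabla_{(-)}$ in the presence of a negation map.

\begin{remark}\label{rules}
Suppose that $\eps^2=1$. Then $A$ is singular exactly when $|A|$ is null.
Furthermore, $|A|$ is linear in each row and each column, is multiplied by
$\eps$ when two columns are exchanged, and can be expanded along any row or
column, with the signs $\eps^{i+j}$. The classical proofs apply, since they
only regroup the terms of $|A|$ and never cancel any.
\end{remark}

\subsection{Dependence and Condition A1}

\begin{definition}$ $
\begin{enumerate}
 \item Vectors $\bv_1,\dots,\bv_r$ over $\mcA$ are \textbf{dependent} if every
 entry of $\sum x_j\bv_j$ is null, for some $x_j\in\tTz$ not all $0$.
 \item The \textbf{row rank} (resp.~\textbf{column rank}) of a matrix is the
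 largest number of independent rows (resp.~columns). Its \textbf{submatrix
 rank} is the largest $r$ for which it has a nonsingular $r\times r$ submatrix.
 \item A pair satisfies \textbf{Condition~A1} if the submatrix rank of every
 matrix over $\mcA$ is at most its row rank and at most its column rank.
\end{enumerate}
\end{definition}

\begin{remark}\label{square}
Condition~A1 is equivalent to the assertion that every square matrix with
dependent columns is singular. The assertion is clearly necessary. If it holds,
then the $r$ columns meeting a nonsingular $r\times r$ submatrix are
independent, since a dependence would restrict to the submatrix. The same goes
for rows, since transposition preserves $|A|_+$ and $|A|_-$.
\end{remark}

\begin{theoalpha}[{\cite[\S7.2.2]{AGR}}]\label{thmA}
Every uniquely negated metatangible pair satisfies Condition~{\rm A1}.
\end{theoalpha}

\begin{theoalpha}\label{thmB}
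A metatangible pair satisfies Condition~{\rm A1}, with singularity as in
Definition~\ref{sing}, if and only if it is N-transitive.
\end{theoalpha}

The proofs occupy \S\ref{proofA} and \S\ref{proofB}, respectively.

\section{Condition A1 via shortest decompositions (Proof of Theorem A)}
\label{proofA}

Step~1 below is the reduction of \cite[\S7.2.1]{AGR}, and the merging of two
columns in Step~2 is taken from \cite[\S7.4.2]{AGR}. The new argument is in
Steps~3 and~4. Shortest sums of \emph{scalars} already underlie the uniform
presentation of \cite{Row1,AGR}; here we take a shortest sum of \emph{vectors}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $A$ be an $n\times n$ matrix such that $A\bx$ has null entries, where
$0\ne\bx\in\tTz^{\,n}$. By Remark~\ref{square}, we must show that $|A|$ is
null. We use induction on $n$. The case $n=1$ is \eqref{cancel}, so let
$n\ge2$.

\smallskip
\emph{Step 1: Normalization.}
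If some $x_j=0$, then deleting column $j$ and any one row leaves a matrix with
dependent columns, and we conclude by induction, expanding along column~$j$.
Otherwise, multiply column $j$ by $x_j$ for each $j$. This multiplies $|A|$ by
a tangible element, so by \eqref{cancel} we may assume that each row of $A$ has
null sum.

\smallskip
\emph{Step 2: Comparing two linear forms.}
For a row vector $\bv\in\mcA^n$, let $s(\bv)$ be the sum of its entries, and
let $D(\bv)$ be the determinant of $A$ with its first row replaced by~$\bv$. We
claim that
\begin{equation}\label{forms}
 s(\bw)D(\bv)+\eps\, s(\bv)D(\bw)\in\mcA_0
 \qquad\text{for all }\bv,\bw\in\mcA^n .
\end{equation}
The expression is bilinear, so it is enough to check that
$D(\be_i)+\eps D(\be_j)$ is null for standard unit vectors $\be_i,\be_j$. This
is clear for $i=j$. For $i\neq j$, permute the columns so that $(i,j)=(1,2)$.
If $C_1,\dots,C_n$ are the columns of $A$ without their first entries, then
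\[
 D(\be_1)+\eps D(\be_2)
 =|C_2,C_3,\dots,C_n|+|C_1,C_3,\dots,C_n|
 =|C_1+C_2,C_3,\dots,C_n|.
\]
The last matrix has size $n-1$ and null row sums, so its determinant is null by
induction.

\smallskip
\emph{Step 3: A shortest decomposition.}
Write the first row of $A$ as
\[
 \br=\bv_1+\dots+\bv_m,\qquad a_k:=s(\bv_k)\in\tT,
\]
with $m\ge0$ as small as possible. Such decompositions exist, since each entry
of $\br$ is a sum of tangible elements. Put $d_k=D(\bv_k)$, so that
$|A|=d_1+\dots+d_m$.

Let $k\ne l$. Then $a_k+a_l\notin\tT$, for otherwise we could merge $\bv_k$ and
$\bv_l$. Hence $a_l=\eps a_k$, by \eqref{meta}. Now \eqref{forms}, with
$\bv=\bv_l$ and $\bw=\bv_k$, says that $a_k(d_l+d_k)$ is null. Thus
\begin{equation}\label{pairing}
 d_k+d_l\in\mcA_0\qquad\text{for all }k\ne l.
\end{equation}

\smallskip
\emph{Step 4: Pairing off.}
If $m$ is even, then \eqref{pairing} shows that $|A|$ is null. So let $m$ be
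odd. Then the $a_k$ all coincide, since any two of them equal $\eps$ times a
third. Hence $ma_1=s(\br)$ is null, and so is $m\cdot1$, by \eqref{cancel}.

By Lemma~\ref{part}(i), choose $t_k\in\tTz$ with $d_k\in t_k+\mcA_0$. Pairing
off the $m-1$ summands other than $d_k$ gives
\[
 |A|\in t_k+\mcA_0\qquad\text{for every }k.
\]
If two of the $t_k$ differ, then $|A|$ is null by Lemma~\ref{part}(ii). If they
all equal $t$, then $|A|=\sum d_k\in (m\cdot 1)t+\mcA_0\subseteq\mcA_0$.
\end{proof}

\begin{example}\label{ex}
Take $\mcA=\mathbb N$, $\tT=\{1\}$, $\eps=1$, and
$\mcA_0=\mathbb N\setminus\{1,3\}$; a truncated version appears in
\cite[\S5.1 and \S7.4.2]{AGR}. This pair is uniquely negated and metatangible.
The matrices
\[
 \begin{pmatrix}2&3\\1&1\end{pmatrix},\qquad
 \begin{pmatrix}1&4\\2&3\end{pmatrix}
\]
have null row sums, and $m=5$ for both. For the first, every $t_k$ is $1$. For
the second, the $d_k$ are $3,2,2,2,2$, and the $t_k$ are $1,0,0,0,0$. So both
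alternatives at the end of Step~4 occur. The argument of \cite[\S7.4.2]{AGR}
does not apply to the second matrix, since it requires $t\in\tTz$ with $t+2$
and $t+3$ both null.
\end{example}

\section{Condition A1 via N-transitivity (Proof of Theorem B)}\label{proofB}

In \cite[\S7.4.2]{AGR}, Condition~A1 is obtained for N-transitive metatangible
pairs which have a negation map, and which are either of the second kind or
multiply balanced. We remove these restrictions by passing to a uniquely
negated quotient.

Write $b\sim b'$ when
\[
 ub+c\in\mcA_0\iff ub'+c\in\mcA_0,\qquad\text{for all }u\in\tT,\ c\in\mcA.
\]
This is the familiar syntactic congruence of the subset $\mcA_0$. It respects
addition and multiplication by $\tT$, and hence all multiplication, since $\tT$
spans $\mcA$. Taking $u=1$ and $c=0$ shows that $\mcA_0$ is a union of classes.
Thus $\bar\mcA=\mcA/{\sim}$, with the images of $\mcA_0$ and $\tT$, is again a
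pair, in which $\bar b$ is null exactly when $b$ is null.

The following lemma is a variant of the tangible balance elimination of
\cite[\S7.4.1]{AGR}.

\begin{lemma}\label{common}
In an N-transitive metatangible pair, if $a,a'\in\tT$ have a common
quasi-negative, then $a\sim a'$.
\end{lemma}

\begin{proof}
The hypothesis is symmetric and passes to $ua,ua'$ for $u\in\tT$. So it
suffices to show that if $a+c$ is null, then so is $a'+c$. We prove this for
all such $a,a'$ by induction on the number of tangible summands of $c$. The
case $c=0$ is vacuous.

Write $c=t+c'$, where $t\in\tT$ and $c'$ has fewer summands. By N-transitivity,
$a$ and $a'$ have the same quasi-negatives; in particular $a'+\eps a$ is null.
If $t$ is one of these quasi-negatives, then $a+t=t+\eps t=a'+t$ by Property~N,
so $a+c=a'+c$. Otherwise $a+t$ and $a'+t$ are both tangible. They have the
common quasi-negative $\eps(a+t)$, and we apply the induction hypothesis to
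them and to $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
$(\Leftarrow)$ Since $\eps$ is a quasi-negative of both $1$ and $\eps^2$,
Lemma~\ref{common} gives $\eps^2\sim1$. If $a+a'$ is null for $a,a'\in\tT$,
then $a$ is a quasi-negative of both $a'$ and $\eps a$, so $a'\sim\eps a$. Hence
the quotient pair is uniquely negated and metatangible. If a square matrix $A$
has dependent columns, then so does its image $\bar A$, which is singular by
Theorem~\ref{thmA}. Therefore $A$ is singular.

$(\Rightarrow)$ Suppose that $a_1+a_2$, $a_2+a_3$, and $a_3+a_4$ are null, with
$a_i\in\tT$. Consider
\[
 B=\begin{pmatrix}a_1&a_2\\a_3&a_2\end{pmatrix},\qquad
 C=\begin{pmatrix}a_1&\eps a_3\\a_4&a_3\end{pmatrix}.
\]
The row sums of $B$ are null, so $B$ is singular, and
$|B|_++\eps|B|_-=a_2(a_1+\eps a_3)$ is null. By \eqref{cancel}, the row sums of
$C$ are then null as well. Hence $|C|_-+\eps|C|_+=\eps a_3(a_1+a_4)$ is null,
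and so is $a_1+a_4$.
\end{proof}

\end{document}
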